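# Lipschitz versus contractive Wasserstein exponents for the porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Liu determined the interval $[p_-,p_+]$ of exponents for which the porous medium flow on $\mathbb R^N$ does not increase the Wasserstein distance $W_p$. We ask whether the flow remains Lipschitz outside this interval, and show that the answer depends on the dimension. For $N=2$ it is not Lipschitz for any $p\notin[p_-,p_+]$, and not even Hölder with exponent close to $1$. For $N\ge3$ it is Lipschitz, uniformly in time, on an open interval containing $[p_-,p_+]$. In every dimension $N\geq2$ we give an explicit range of exponents, including $p=1$, for which no Lipschitz bound exists.

## 1. Introduction

Let $m>1$ and $N\ge2$, and let $S_t$ be the semigroup of $u_t=\Delta u^m$ acting on finite nonnegative measures on $\mathbb R^N$. Throughout, $a=m-1$, $k=N-1$, and $q$ is the exponent conjugate to $p$. Thus $pq=p+q\in[4,\infty]$.

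Let $\Lambda_p\in[1,\infty]$ be the best constant in
$$W_p(S_t\mu,S_t\nu)\le \Lambda_p\,W_p(\mu,\nu),$$
where $\mu,\nu$ range over probability measures with finite $p$th moment (compact support if $p=\infty$). Dilating the measures by a factor $\lambda$ multiplies time by $\lambda^{2+Na}$, so $\Lambda_p$ does not depend on $t>0$. In particular, a bound with constant $Ce^{\omega t}$ exists if and only if $\Lambda_p<\infty$.

### Previous results

Otto [O] proved $\Lambda_2=1$; see also [OW]. Vázquez [V1] used the focusing solution to show that $\Lambda_p=\infty$ for $p=\infty$ and for all sufficiently large $p$. Huang and Liu [HL, Theorem 1.1] proved
$$\Lambda_p=1\iff pq\le \Gamma_N:=\frac{4m\,(1+(N-1)a)}{(N-1)a^2}.\tag{1.1}$$
This condition defines an interval $[p_-,p_+]$ with conjugate endpoints $1<p_-<2<p_+<\infty$.

Outside the interval, their examples exclude only the constant $1$ [HL, Remark 3.1]. To my knowledge, it was not known whether $\Lambda_p$ is finite for any $p<p_-$, or for $p$ between $p_+$ and Vázquez's range. Finiteness is the property needed in stability estimates such as those of [CGS].

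### New results

**Theorem 1 (the plane).** *Let $N=2$. Then $\Lambda_p=1$ if*
$$\frac{2m}{m+\sqrt{2m-1}}\le p\le \frac{2m}{m-\sqrt{2m-1}},$$
*and $\Lambda_p=\infty$ for every other $p\in[1,\infty]$.*

This dichotomy fails in every higher dimension.

**Theorem 2 (Lipschitz bounds beyond contractivity).** *Let $N\ge3$. There are $\delta,C>0$, depending only on $m$ and $N$, such that*
$$1<\Lambda_p\le 1+C\operatorname{dist}(p,[p_-,p_+])\qquad\text{whenever }0<\operatorname{dist}(p,[p_-,p_+])<\delta .$$

For an integer $j\ge2$, put
$$\Sigma_j=\frac{(j+2/a)^2}{j-1}=\Gamma_j+\frac{(j-2)^2}{j-1}.$$

**Theorem 3 (loss of a power).** *Let $N\ge 2$ and $p\in[1,\infty]$, and suppose that $pq>\Sigma_j$ for some $2\le j\le N$. Then there exist $\alpha\in(0,1)$, a bounded compactly supported probability density $u_*$, probability densities $v_i$ with $|v_i-u_*|\le\varepsilon_iu_*$ and $\varepsilon_i\to0$, and times $t_i\uparrow1$, such that*
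$$\frac{W_p(S_{t_i}u_*,S_{t_i}v_i)}{W_p(u_*,v_i)^\alpha}\longrightarrow\infty .$$
*Hence, for each $t>0$, $S_t$ fails to be $\alpha$-Hölder in $W_p$ on some set of uniformly bounded densities supported in one ball. In particular, $\Lambda_p=\infty$. If $j=N$, the densities are radial.*

Since $\Sigma_2=\Gamma_2$, Theorem 1 follows from Theorem 3 and (1.1).

For $N\ge3$ I do not determine the exact set where $\Lambda_p<\infty$, and $\delta$ is not explicit. The undecided values of $p+q$ lie in an interval of length less than $(N-2)^2/(N-1)$. For example, let $m=2$ and $N=3$. The flow is contractive exactly when $p+q\le12$, is Lipschitz slightly beyond $12$, and is not Lipschitz when $p+q>12.5$.

### Methods and tools

Theorem 3 comes from linearizing at the classical solution with pressure proportional to $|x|^2/(1-t)$; see [V2]. Theorem 2 starts from the adjoint identity of [HL], whose dissipation degenerates at $p_\pm$. A blow-up argument restores coercivity after integration in time. The only obstruction is the same quadratic solution, and it can be excluded when $N\ge3$. For linear operators with complex coefficients, boundedness beyond the contractive range is known by different methods [E, EHRT].

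We use comparison, $L^1$ contraction and finite propagation [V2], and interior estimates for uniformly parabolic equations [L]. We also use that locally uniformly bounded nonnegative solutions are locally uniformly Hölder continuous [DF].

## 2. Proof of Theorem 3

Write $z=(x,y)\in\mathbb R^j\times\mathbb R^d$, where $d=N-j$, and set $r=|x|$. If $d=0$, omit all factors involving $y$. Put
$$D=j+\frac2a,\qquad \gamma=j-1-\frac{D^2}{pq}>0 .$$
Until the last step we use measures of equal, unnormalized mass, with $W_p$ defined by couplings of that mass.

There are four parameters: $b,R,M$ are large and $\varepsilon$ is small. Constants $c,C>0$ are independent of all four. **The letter $K$ denotes a quantity of the form $Ce^{Cb}$**, and may change from line to line.

### Step 1. An explicit adjoint solution

Define $U$ for $t<1$ by
$$A:=mU^a=\frac{r^2}{2D(1-t)}.$$
Direct computation shows that $U$ is a classical solution of $U_t=\Delta U^m$. Set
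$$s=\log r,\qquad \tau=-\frac{\log(1-t)}{2D},\qquad t_b=1-e^{-2Db}.$$
Then $U=Ce^{2D\tau/a}r^{2/a}$, and the equation $\phi_t+A\Delta_x\phi=0$ for radial $\phi$ becomes
$$\phi_\tau+\phi_{ss}+(j-2)\phi_s=0 .$$
Let $G_h(s)=(4\pi h)^{-1/2}e^{-s^2/4h}$, $\lambda=1-D/q$ and $\mu=\lambda(\lambda+j-2)$. A solution for $0\le t\le t_b$, that is, for $0\le\tau\le b$, is
$$\phi(x,t)=e^{-\mu\tau}r^\lambda\, G_{1+b-\tau}\bigl(s-(2\lambda+j-2)\tau\bigr).$$
It extends smoothly to $x=0$. For each fixed $l$,
$$|\phi|+|\nabla\phi|+|\nabla^2\phi|\le K(1+r)^{-l}.\tag{2.1}$$

Since $2/a=D-j$, we have $\mu-2D/(aq)=\gamma$. Integration in the variable $s$ therefore gives
$$\|\nabla\phi(t_b)\|_{L^q(U(t_b)\,dx)}=Ce^{-\gamma b}\|\lambda G_1+G_1'\|_{L^q(\mathbb R)}\le Ce^{-\gamma b}.\tag{2.2}$$
This includes $q=\infty$. At the initial time,
$$\phi_r(x,0)=r^{\lambda-1}\Bigl(\lambda-\frac{\log r}{2(1+b)}\Bigr)G_{1+b}(\log r).$$
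For large $b$ this has constant sign on $1<r<2$. Fix $w(x)=\chi(r)x/r$, where $0\le\chi\in C_c^\infty(1,2)$ is nonzero. Then
$$\Bigl|\int U(0)\,w\cdot\nabla\phi(0)\,dx\Bigr|\ge c\,b^{-3/2}.\tag{2.3}$$

### Step 2. The data

Fix a nonzero $\eta\in C_c^\infty(B_1^d)$ with $0\le\eta\le1$. For $M>R+2$, set
$$u_0=U(0)\mathbf 1_{B_M},\qquad v_0=\Theta_\#u_0,\qquad \Theta(x,y)=\bigl(x+\varepsilon\eta(y/R)w(x),\,y\bigr).$$
The map $\Theta$ is a diffeomorphism with Jacobian $1+O(\varepsilon)$. It is the identity outside $\{1<r<2,\ |y|<R\}$. Hence
$$|v_0-u_0|\le C\varepsilon u_0,\qquad \|v_0-u_0\|_{L^1}\le C\varepsilon R^d,\qquad W_p(u_0,v_0)\le C\varepsilon R^{d/p}.\tag{2.4}$$
Let $u,v$ be the corresponding solutions, and put
$$\Phi=\phi(x,t)\eta(y/R),\qquad J(t)=\int(v-u)\Phi\,dz.$$
Taylor expansion of $\Phi\circ\Theta$ and (2.3) give
$$|J(0)|\ge\varepsilon R^d\,(cb^{-3/2}-K\varepsilon).\tag{2.5}$$

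### Step 3. $J$ is almost conserved

Let $U^\pm(t)=U(t\pm C\varepsilon)$, with $C$ so large that
$$U^-(0)\mathbf 1_{B_M}\le u_0,\,v_0\le U^+(0).$$
If $\varepsilon e^{2Db}$ is small, then $|U^\pm-U|\le \min(K\varepsilon,1)\, U$ on $[0,t_b]$. Let $\underline u$ be the solution with datum $U^-(0)\mathbf 1_{B_M}$. Comparison, in a ball containing the supports of $\underline u,u,v$, gives
$$\underline u\le u,\,v\le U^+,\qquad u\le U,\qquad 0\le Z:=U^--\underline u\le U .$$

Take $\zeta=(1+|z|^2)^{-l/2}$ with $l=N+2/a+1$. Then $\int Z(0)\zeta\le C/M$, and
$$\frac d{dt}\int Z\zeta=\int\bigl((U^-)^m-\underline u^m\bigr)\Delta\zeta\le\int ZA|\Delta\zeta|\le\frac C{1-t}\int Z\zeta .$$
Thus $\int Z\zeta\le K/M$ on $[0,t_b]$.

Put $\mathcal R(v)=v^m-U^m-A(v-U)$. Since $0\le v\le2U$ and $|v-U|\le K\varepsilon U+Z$,
$$|\mathcal R(v)|\le CU^{m-2}|v-U|^2\le K\varepsilon^2U^m+CU^aZ .$$
The same bound holds for $u$. The equation for $\phi$ gives
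$$J'=\int\bigl(\mathcal R(v)-\mathcal R(u)\bigr)\Delta\Phi+\int(v-u)A\Delta_y\Phi .$$
By (2.1),
$$\int U^m|\Delta\Phi|\le KR^d,\qquad U^a|\Delta\Phi|\le KR^l\zeta,\qquad |A\Delta_y\Phi|\le KR^{-2}.$$
Using $L^1$ contraction, (2.4) and (2.5), we obtain
$$|J(t_b)|\ge\varepsilon R^d\bigl(cb^{-3/2}-K\varepsilon-KR^{-2}\bigr)-KR^l/M.\tag{2.6}$$

### Step 4. The final distance is large

Put $W=W_p(u(t_b),v(t_b))$ and
$$\Psi(z)=\sup_{|z'-z|\le1/R}|\nabla\Phi(z',t_b)|.$$
By (2.1) and (2.2),
$$\|\Psi\|_{L^q(U(t_b)\,dz)}\le R^{d/q}\bigl(Ce^{-\gamma b}+K/R\bigr).$$
Split an optimal coupling according to whether $|z-z'|\le1/R$. For $1<p<\infty$, Hölder's inequality and $u\le U$ give
$$|J(t_b)|\le WR^{d/q}\bigl(Ce^{-\gamma b}+K/R\bigr)+KR^{p-1}W^p.\tag{2.7}$$
For $p=1$ this holds without the last term. The same is true for $p=\infty$ provided $W\le1/R$.

Now take
$$R=e^{C_1b},\qquad \varepsilon=e^{-C_2b},\qquad M=e^{C_3b},$$
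choosing $C_1,C_2,C_3$ sufficiently large in this order. For large $b$, (2.6) gives $|J(t_b)|\ge c\,\varepsilon R^db^{-3/2}$. If $W\le e^{\gamma b/2}\varepsilon R^{d/p}$, then (2.7) gives $|J(t_b)|\le C\varepsilon R^de^{-\gamma b/2}$, a contradiction. Therefore
$$W\ge e^{\gamma b/2}\,\varepsilon R^{d/p}\qquad\text{for all large }b.\tag{2.8}$$

### Step 5. Rescaling

Choose $r_0$ so that $u_*=U(0)\mathbf 1_{B_{r_0}}$ has mass one, and let $\kappa=M/r_0$. The symmetry $u\mapsto\kappa^{-2/a}u(\kappa z,t)$ sends $u_0$ to $u_*$. It sends $v_0$ to a probability density $v_b$ with $|v_b-u_*|\le C\varepsilon u_*$, and it multiplies $W_p$ by $\kappa^{-1-(N+2/a)/p}$.

After enlarging $C_3$ if necessary, (2.4) and (2.8) give a constant $C_4>\gamma$ such that
$$W_p(u_*,v_b)\le Ce^{-C_4b},\qquad W_p(S_{t_b}u_*,S_{t_b}v_b)\ge c\,e^{-(C_4-\gamma/2)b}.$$
Any $\alpha\in(1-\gamma/(2C_4),1)$ has the required property. To replace $t_b$ by a prescribed $t>0$, dilate the measures by $(t/t_b)^{1/(2+Na)}$. These factors converge to a positive limit. ∎

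## 3. Reduction of Theorem 2 to a coercivity estimate

An *adjoint pair* consists of smooth functions $\rho>0$ and $\phi$ on $\mathbb T\times[0,T]$ satisfying
$$\rho_t=\Delta\rho^m,\qquad \phi_t+A\Delta\phi=0,\qquad A=m\rho^a .$$
Here $\mathbb T$ is a flat cubic torus of any size, and the mass of $\rho$ is arbitrary. For $1<q<\infty$, write
$$\xi=\nabla\phi,\quad H=D^2\phi,\quad e=\xi/|\xi|,\quad E(t)=\int\rho|\xi|^q,\quad f=\rho^m|\xi|^{q-2}|H|^2 .$$
Integrands containing $|\xi|^{q-2}$ are set to zero on $\{\xi=0\}$, where $H=0$ almost everywhere.

**Lemma 4.** *If $E(0)\le\Lambda^qE(T)$ for all adjoint pairs, then $\Lambda_p\le\Lambda$.*

*Proof.* This is the argument of [HL, Proposition 2.3 and Corollary 2.4], with the constant $\Lambda$ carried along. Let $(X,X+V)$ be an optimal coupling of two densities on $\mathbb T$, with $V$ a shortest displacement. Let $Z$ be independent with a heat-kernel law, and let $\rho_s(t)$ be the solution starting from the law of $X+sV+Z$.

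This family is smooth and positive, and $\partial_s\rho_s$ solves the linearized equation. Its pairing with an adjoint solution is therefore constant in time. Taking terminal value $\psi$, we get
$$\Bigl|\int\psi\,\partial_s\rho_s(T)\Bigr|=\bigl|\mathbb E[\nabla\phi(X+sV+Z,0)\cdot V]\bigr|\le\Lambda\|V\|_p\|\nabla\psi\|_{L^q(\rho_s(T))}.$$
By mollification this holds for Lipschitz $\psi$. If $\Phi(s,x)$ is Lipschitz and $\Phi_s+|\nabla\Phi|^q/q\le0$, Young's inequality gives
$$\frac d{ds}\int\Phi\,\rho_s(T)\le\frac{(\Lambda\|V\|_p)^p}{p}.$$
Kantorovich duality and the Hopf–Lax formula yield $W_p(\rho_0(T),\rho_1(T))\le\Lambda\|V\|_p$.

Remove $Z$ by $L^1$ contraction. Finite propagation and a large torus give the estimate for smooth compactly supported data on $\mathbb R^N$. General data follow by approximation in $W_p$, continuous dependence on measure data [P, Theorem 4], and lower semicontinuity of $W_p$. ∎

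### The energy identity

For $q<2$ and a smooth cutoff $\zeta\ge0$,
$$(q-1)\int\zeta|\xi|^{q-2}|H|^2\le\sum_i\int|\xi_i|^{q-1}\,|\operatorname{div}(\zeta\nabla\xi_i)|.\tag{3.1}$$
To see this, integrate $\xi_i(\xi_i^2+\epsilon^2)^{q/2-1}\operatorname{div}(\zeta\nabla\xi_i)$ by parts and let $\epsilon\to0$. In particular, $\iint f<\infty$ for every $q>1$.

For smooth $h$, integration by parts gives the identity from [HL, Lemma 2.2]:
$$\frac d{dt}\int\rho\,h(\xi)=\int\rho^m\bigl[\operatorname{tr}(D^2h(\xi)H^2)+a\operatorname{tr}H\,\operatorname{tr}(D^2h(\xi)H)\bigr].$$
Take $h=(|\xi|^2+\epsilon^2)^{q/2}$ and use dominated convergence. This gives
$$E(t)+q\int_t^T\!\!\int\rho^m|\xi|^{q-2}Q_q(H,e)=E(T),\tag{3.2}$$
where
$$Q_q(H,e)=|H|^2+(q-2)|He|^2+a\operatorname{tr}H\,\bigl(\operatorname{tr}H+(q-2)He\cdot e\bigr).$$

Fix an endpoint $q_0\in\{p_-,p_+\}$, with conjugate $p_0$, and put $\sigma=akp_0/(2m)>0$. Take coordinates with $e=e_1$, and let $\beta=k^{-1}\sum_{i>1}H_{ii}$. Since $p_0q_0=\Gamma_N$,
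$$Q_{q_0}(H,e)=m(q_0-1)(H_{11}+\sigma\beta)^2+q_0\sum_{i>1}H_{1i}^2+\sum_{i,j>1}(H_{ij}-\beta\delta_{ij})^2 .$$
So $Q_{q_0}\ge0$, and it vanishes exactly on the multiples of
$$H_0(e)=\mathrm{Id}-(1+\sigma)\,e\otimes e .$$
We record that
$$q_0\sigma=2k+\frac2a,\qquad \sigma\ne k+\frac1a,\qquad \sigma\ne k.\tag{3.3}$$
The first relation is $p_0q_0=\Gamma_N$. The second follows because $q_0\ne2$. If the third failed, then $\operatorname{tr}H_0=0$, and $Q_{q_0}(H_0,e)=k+(q_0-1)\sigma^2$ would be positive.

Define the *defect* $\mathfrak d=\rho^m|\xi|^{q-2}Q_{q_0}(H,e)\ge0$.

**Proposition 5.** *Let $N\ge3$. There are $\delta_0,C>0$, depending only on $m$ and $N$, such that for $|q-q_0|\le\delta_0$ every adjoint pair satisfies*
$$\iint f\le C\iint\mathfrak d+\frac CT\int_0^TE(t)\,dt .$$

*Proof of Theorem 2.* We have $|Q_q-Q_{q_0}|\le C|q-q_0||H|^2$. Hence (3.2) gives, for every $t$,
$$E(t)+\int_t^T\!\!\int\mathfrak d\le E(T)+C|q-q_0|\iint f.\tag{3.4}$$
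By Proposition 5,
$$\iint f\le CE(T)+C|q-q_0|\iint f.$$
For $q$ close to $q_0$, the last term can be absorbed. Then (3.4) gives $E(0)\le(1+C|q-q_0|)E(T)$. Apply Lemma 4 near both endpoints. The strict lower bound $\Lambda_p>1$ is (1.1). ∎

## 4. Proof of Proposition 5

We lift all functions periodically to $\mathbb R^N$ and now write $z=(x,t)$. Unmarked double integrals are over $\mathbb T\times(0,T)$.

### 4.1. An intrinsic scale

The function $A$ solves
$$A_t=A\Delta A+|\nabla A|^2/a.\tag{4.1}$$
Hence $w=\Delta A$ satisfies $w_t\ge A\Delta w+2(1+1/a)\nabla A\cdot\nabla w+w^2$. The maximum principle gives the Aronson–Bénilan bound $\Delta A\ge-1/(t-t_0)$ for any starting time $t_0$ [AB].

Thus $Y=(t-t_0)A$ satisfies $(t-t_0)Y_t\ge|\nabla Y|^2/a$. As in [AuB], integrate along a path that is affine in $\log(t-t_0)$. For $t_0<t_1<t_2$ this gives
$$(t_1-t_0)A(x_1,t_1)\le(t_2-t_0)A(x_2,t_2)+\frac{a|x_1-x_2|^2}{4\log\frac{t_2-t_0}{t_1-t_0}}.\tag{4.2}$$

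Let $\theta(z)$ be the largest $\vartheta\le\min(t,T-t)$ such that
$$\tfrac12\le \frac{A(x,s)}{A(x,t)}\le2\qquad\text{for }|s-t|\le\vartheta .$$
The function $\theta$ is positive and upper semicontinuous. Put $\ell=\sqrt{A\theta}$.

*Normalizing at $z$* means replacing $A$ and $\phi$ by
$$A\bigl(x+\ell(z)\,\cdot,\ t+\theta(z)\,\cdot\bigr)/A(z),\qquad \phi\bigl(x+\ell(z)\,\cdot,\ t+\theta(z)\,\cdot\bigr).$$
This preserves the equations and makes $A(0)=\theta(0)=\ell(0)=1$.

**Lemma 6.** *There are $c_0\in(0,1)$ and $C$, depending only on $m$ and $N$, with the following properties. On the closed cylinder*
$$\mathcal C(z)=\{|x'-x|\le c_0\ell(z),\ |t'-t|\le c_0\theta(z)\},$$
*the ratios $A/A(z)$ and $\theta/\theta(z)$ lie in $[1/C,C]$. After normalizing at $z$, every point $z'$ satisfies*
$$\theta(z')\le C\bigl(1+|t'|+|x'|^2/A(z')\bigr).\tag{4.3}$$

*Proof.* Normalize at $z$. Apply (4.2) with $t_0=-1$, comparing with the points $(0,-3/4)$ and $(0,1)$. This gives $1/C\le A\le C$ on $B_c\times[-\frac12,\frac12]$. Interior estimates bound $A_t$ on a smaller cylinder. Hence $\theta\ge1/C$ on $\mathcal C(0)$, for a suitable $c_0$.

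If $0\in\mathcal C(z')$, this lower bound, applied at $z'$, gives $\theta(z')\le C$. Otherwise $|t'|>c_0\theta(z')$ or $|x'|^2>c_0^2A(z')\theta(z')$. This proves (4.3), and with it the upper bound for $\theta$ on $\mathcal C(0)$. ∎

Let $\bar f(z)$ be the average of $f$ over $\mathcal C(z)$. By Lemma 6, every $z$ in a fixed smaller concentric copy of $\mathcal C(z')$ satisfies $z'\in\mathcal C(z)$ and $|\mathcal C(z)|\le C|\mathcal C(z')|$. Fubini's theorem gives
$$\iint f\le C\iint\bar f.\tag{4.4}$$

### 4.2. Choice of blow-up points

For $L>0$ put $P_L(x)=L(L+|x|)^{-N-1}$, and let $P_\infty=0$. For finite $L$, the integral of $P_L$ does not depend on $L$. With $L(z)=A/|\nabla A|$, define
$$\mathcal K_1g(x,t)=\int_{\mathbb R^N}g(x',t)\,P_{L(x',t)}(x-x')\,dx',\qquad \mathcal K_2g(x,t)=\int_t^Tg(x,s)\,\frac{ds}s,$$
$$\mathcal Mg(x,t)=\int_0^T\!\!\int_{\mathbb R^N}g(z')\,P_{\ell(z')}(x-x')\,\frac{\theta(z')}{(\theta(z')+|t-t'|)^2}\,dz'.$$
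The width of each kernel depends only on the point of integration. By Fubini's theorem and periodicity, the three operators are bounded on $L^1(\mathbb T\times(0,T))$, with norms depending only on $N$.

Suppose that Proposition 5 is false. Then there are $q_n\to q_0$ and adjoint pairs such that
$$\iint f_n>n\iint(\mathfrak d_n+h_n),\qquad h_n=\rho_n|\xi_n|^{q_n}/T_n .$$
Set
$$g_n=f_n+n\mathfrak d_n+nh_n+\mathcal K_1f_n+\mathcal K_2f_n .$$
By (4.4), $\iint\mathcal Mg_n\le C\iint\bar f_n$. So some point $z_n$ satisfies $\bar f_n(z_n)>0$ and $\mathcal Mg_n(z_n)\le C\bar f_n(z_n)$.

Normalize at $z_n$ and multiply $\phi_n$ by a suitable constant. Both operations multiply $\bar f_n$, $\mathcal Mg_n$ and all five terms of $g_n$ by a common factor. We may therefore assume
$$A_n(0)=\theta_n(0)=1,\qquad\int_{\mathcal C_0}f_n=1,\qquad\mathcal Mg_n(0)\le C,\tag{4.5}$$
where $\mathcal C_0=\overline B_{c_0}\times[-c_0,c_0]$. The time interval is now $[-T_n^-,T_n^+]$ with $T_n^\pm\ge1$, and
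$$h_n=\frac{\rho_n|\xi_n|^{q_n}}{T_n^-+T_n^+},\qquad \mathcal K_2f_n(x,t)=\int_t^{T_n^+}\frac{f_n(x,s)}{s+T_n^-}\,ds .\tag{4.6}$$
We pass to subsequences without further comment.

### 4.3. Passing to the limit

**The density.** Let $T_n^-\to T^-\in[1,\infty]$. By (4.2), $(1+t)A_n(0,t)$ is nondecreasing for $t\ge0$. Extend it by $+\infty$ for $t>T_n^+$. By Helly's theorem it converges pointwise in $[0,\infty]$. Let $t_*\in[1,\infty]$ be the supremum of the times at which the limit is finite, and put $I=(-T^-,t_*)$.

By (4.2), $A_n$ is locally uniformly bounded on $\mathbb R^N\times I$. By [DF], it converges locally uniformly to a continuous function $A=m\rho^a$. The convergence is smooth where $A>0$.

Let $\Omega$ be the component of $\{A>0\}$ containing $\mathcal C_0$. On each compact subset of $\Omega$, $\theta_n$ is bounded below for large $n$ by uniform convergence, and bounded above by (4.3). So (4.5) implies that
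$$g_n\text{ is bounded in }L^1_{\rm loc}(\Omega).\tag{4.7}$$

**The adjoint solution.** Put $V_n=|\xi_n|^{q_n/2-1}\xi_n$. We claim that there are constant vectors $V_n^*$ such that $V_n-V_n^*$ is bounded in $L^2_{\rm loc}(\Omega)$.

Let $F_n(\xi)=\chi(|\xi|)|\xi|^{q_n/2-1}\xi$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then
$$|F_n(\xi_n)-V_n|\le C,\qquad |DF_n(\xi)|\le C|\xi|^{q_n/2-1},\qquad |D^2F_n(\xi)|\le C|\xi|^{q_n-2}.$$
On a cylinder $B\times J\Subset\Omega$, the spatial gradient of $F_n(\xi_n)$ is bounded in $L^2$ by (4.7). Take $\zeta\in C_c^\infty(B)$ with integral one. The equation $\partial_t\xi_n=-\nabla(A_n\operatorname{div}\xi_n)$ and one integration by parts give
$$\Bigl|\frac d{dt}\int\zeta F_n(\xi_n)\Bigr|\le C\int_B\bigl(f_n^{1/2}+f_n\bigr).$$
So these spatial averages have bounded oscillation on $J$. Poincaré's inequality proves the claim on $B\times J$. Chains of overlapping cylinders prove it on the connected set $\Omega$.

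There are two cases.

* **Case I:** $V_n^*$ is bounded. Put $\psi_n=\phi_n$.
* **Case II:** $\omega_n:=|V_n^*|\to\infty$. Write $V_n^*=|\xi_n^*|^{q_n/2-1}\xi_n^*$ and put
$$\psi_n=|\xi_n^*|^{q_n/2-1}(\phi_n-\xi_n^*\cdot x),\qquad\tilde\xi_n=\xi_n/|\xi_n^*| .$$

In both cases $\nabla\psi_n$ is bounded in $L^1_{\rm loc}(\Omega)$. In Case I this follows from $|\xi_n|\le1+|V_n|^2$. In Case II, use the elementary inequality
$$\bigl||v|^{s-1}v-|w|^{s-1}w\bigr|\le C(|v|+|w|)^{s-1}|v-w|$$
with $s=2/q_n<2$. It gives
$$|\nabla\psi_n|\le C\bigl(1+|V_n|/\omega_n\bigr)^{2/q_n-1}|V_n-V_n^*|\le C\bigl(1+|V_n-V_n^*|^2\bigr).$$

Each $\psi_n$ solves the adjoint equation, so $\frac d{dt}\int\zeta\psi_n=\int\nabla\psi_n\cdot\nabla(A_n\zeta)$. By the same Poincaré argument, $\psi_n$ is bounded in $L^1_{\rm loc}(\Omega)$ after subtracting constants. Interior estimates now give
$$\psi_n\to\psi\ \text{ in }C^\infty_{\rm loc}(\Omega),\qquad\psi_t+A\Delta\psi=0 .$$

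We will use two elementary facts.

**(a)** If a smooth vector field on a connected open subset of $\mathbb R^N$ satisfies $DX=\lambda\,\mathrm{Id}$, then $\lambda$ is constant. Indeed, $\partial_i\lambda=\partial_j\partial_iX_j=0$ for $j\ne i$.

**(b)** Given a cylinder $B\times J\Subset\Omega$ and $t\in J$, let $\Omega_t$ be the component of $\{A(\cdot,t)>0\}$ containing $B$. Then $A(\cdot,t)=0$ on $\partial\Omega_t$, and $\bigcup_{t\in J}\Omega_t\times\{t\}$ is an open subset of $\Omega$.

### 4.4. Case I is impossible

First, $D^2\psi\not\equiv0$. Otherwise $\int_{\mathcal C_0}f_n\to0$, directly if $q_0>2$ and by (3.1) if $q_0<2$. This would contradict (4.5).

By (4.7), $\mathfrak d_n\to0$ in $L^1_{\rm loc}(\Omega)$. Therefore, with $\xi=\nabla\psi$,
$$D\xi=\beta\,H_0(\xi/|\xi|)\qquad\text{wherever }\xi\ne0,$$
for a scalar function $\beta$. Choose $B\times J\Subset\Omega$ on which neither $\xi$ nor $\beta$ vanishes.

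The field $X=|\xi|^{-1-1/\sigma}\xi$ satisfies $DX=|\xi|^{-1-1/\sigma}\beta\,\mathrm{Id}$. By (a), $X=\lambda(t)(x-x_0(t))$, where $\lambda\ne0$ and $x_0$ are smooth on $J$. Put $y=x-x_0(t)$ and $r=|y|$. Then
$$\nabla\psi=c(t)\,r^{-\sigma-1}y,\qquad\Delta\psi=c(t)(k-\sigma)r^{-\sigma-1},\qquad c(t)\ne0.\tag{4.8}$$
These formulas hold on the component of $\Omega_t\cap\{\xi\ne0\}$ containing $B$. They keep $|\xi|$ away from zero on bounded sets, so that component is all of $\Omega_t$. In particular, $x_0(t)\notin\Omega_t$.

Integrate (4.8) in space and use $A=-\psi_t/\Delta\psi$, which is legitimate because $\sigma\ne k$. We obtain
$$A=\mathcal A(r,t)+v(t)\cdot y,\qquad v=\frac{x_0'}{k-\sigma},\qquad \mathcal A=a_1(t)r^2+a_2(t)r^{1+\sigma}.$$
If $\sigma=1$, the function $r^{1+\sigma}$ is replaced by $r^2\log r$.

Substitute this expression into (4.1). At each fixed time, the resulting identity extends to all $y\ne0$ by analyticity. Its mean over the sphere $|y|=r$ is
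$$\mathcal A_t-\mathcal A\Delta\mathcal A-\mathcal A_r^2/a=(k+1/a-\sigma)\,|v|^2 .$$
The left side tends to zero as $r\to0$, so $v=0$ by (3.3). The coefficient of $r^{2\sigma}$ on the left (of $r^2\log^2r$ if $\sigma=1$) is
$$-a_2^2\,(1+\sigma)\Bigl(k+\sigma+\frac{1+\sigma}a\Bigr),$$
so $a_2=0$.

Thus $A=a_1(t)r^2$ on $\Omega_t$, with $a_1>0$. By (b), $\Omega_t=\mathbb R^N\setminus\{x_0\}$. On this set $L_n\to r/2$, and (3.3) gives
$$f_n\to c_1(t)\,r^{2m/a-q_0\sigma-2}=c_1(t)\,r^{-2k},\qquad c_1(t)>0 .$$
By Fatou's lemma, at every point of $B\times J$,
$$\liminf_n\mathcal K_1f_n\ge c\int_0^1r^{-2k}\cdot r\cdot r^{k}\,dr=c\int_0^1r^{2-N}\,dr=\infty .$$
A second application of Fatou's lemma contradicts (4.7). This is the only place where $N\ge3$ is used.

### 4.5. In Case II the limit density is constant

We have $\tilde\xi_n=\xi_n^*/|\xi_n^*|+\nabla\psi_n/\omega_n$. So $\tilde\xi_n$ converges locally uniformly in $\Omega$ to a constant unit vector $e$. Hence
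$$f_n=\rho_n^m|\tilde\xi_n|^{q_n-2}|D^2\psi_n|^2\to\rho^m|D^2\psi|^2 .$$
Since $\mathfrak d_n\to0$ in $L^1_{\rm loc}$, we have $D^2\psi=\beta H_0$ with the constant invertible matrix $H_0=H_0(e)$. By (4.5), $\beta\not\equiv0$.

Take any $B\times J\Subset\Omega$ on which $\beta\ne0$. Applying (a) to $H_0^{-1}\nabla\psi$ gives $\beta=\beta(t)$ on $\Omega_t$. So $\psi$ is quadratic in $x$ there, and the adjoint equation gives
$$A=a_1(t)\,H_0x\cdot x+v(t)\cdot x+a_0(t),\qquad a_1=-\frac{\beta'}{2(k-\sigma)\beta}.$$
The quadratic part of (4.1) reads
$$a_1'H_0=2(k-\sigma)a_1^2H_0+\frac4a\,a_1^2H_0^2 .$$
The eigenvalues of $H_0$ are $1$ and $-\sigma$, so $H_0$ and $H_0^2$ are linearly independent. Therefore $a_1=0$, and $\beta$ is constant on $J$.

Suppose that $v\ne0$ on a subinterval of $J$. For those times, (b) shows that $\Omega_t$ is a half-space. Moreover, $L_n$ converges to the distance $L$ from its boundary, and $f_n\to c(t)L^{m/a}$ with $c(t)>0$. Integrating over a cone on which $L\asymp|x'|$ gives
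$$\liminf_n\mathcal K_1f_n\ge c\int^\infty r^{m/a-1}\,dr=\infty .$$
This again contradicts (4.7).

So $v=0$ and $\Omega_t=\mathbb R^N$. By (4.1), $A$ is constant on $\mathbb R^N\times J$. Consider the set of times at which $(A,\beta)$ is identically equal to this pair of nonzero constants. It is closed in $I$ by continuity, and open by the argument just given. Since $A(0)=1$, we conclude that
$$\Omega=\mathbb R^N\times I,\qquad A\equiv1,\qquad\Delta\psi\equiv\text{const}\ne0,\qquad f_n\to\text{const}>0.\tag{4.9}$$

### 4.6. The constant limit is impossible

**The interval $I$ is bounded.** By (4.9),
$$\liminf_n\theta_n(x,t)\ge\operatorname{dist}(t,\partial I).$$
Since $\theta_n(0)=1$, we have $I\ne\mathbb R$. Suppose that $I$ is a half-line. Let $t\in I$ have large modulus, and let $|x|^2\le|t|$. By the last inequality and (4.3), $|t|/2\le\theta_n(x,t)\le C|t|$ for large $n$. The kernel in $\mathcal Mg_n(0)$ is then at least $c|t|^{-N/2-1}$. Fatou's lemma gives
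$$\liminf_n\mathcal Mg_n(0)\ge c\int^\infty\frac{ds}s=\infty,$$
contrary to (4.5). Hence $T^-$ and $t_*$ are finite.

**The density blows up after $t_*$, while the energy stays bounded.** The function $nh_n$ is bounded in $L^1(\mathcal C_0)$, and $|\xi_n|\to\infty$ uniformly there. Since $T_n^-$ is bounded, (4.6) forces $T_n^+\to\infty$. By the definition of $t_*$, it follows that $A_n(0,t)\to\infty$ for every $t>t_*$.

Put
$$\underline A_n(t)=\min_{\overline B_1}A_n(\cdot,t),\qquad\overline A_n(t)=\max_{\overline B_1}A_n(\cdot,t),\qquad \mathcal F_n(t)=\int_{B_1}f_n(\cdot,t).$$
Apply (4.2) with $t_0=-1$. For $0\le t<t'\le t_*+1$ and large $n$, it gives
$$\underline A_n(t)\ge c,\qquad\overline A_n(t)\le C\underline A_n(t')+\frac C{t'-t}.\tag{4.10}$$
In particular,
$$\underline A_n(t)\to\infty\qquad\text{for }t_*<t\le t_*+1.\tag{4.11}$$
On the other hand, $\mathcal K_2f_n$ is bounded in $L^1(B_1\times(-\frac12,0))$. By (4.6),
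$$\int_0^{t_*+1}\mathcal F_n\,dt\le C.\tag{4.12}$$

**These two facts are incompatible.** Fix $\zeta\in C_c^\infty(B_1)$ with integral one. Fix $G\in C_c^\infty(\mathbb R^N\setminus\{0\};\mathbb R^N)$ equal to the identity near the unit sphere. Define
$$y_n(t)=\omega_n\int\zeta\,\operatorname{div}\bigl[G(\tilde\xi_n)\bigr]\,dx .$$
For $t\in I$, we have $|y_n(t)|\to|\Delta\psi|=:2y_*>0$.

Where $\tilde\xi_n\in\operatorname{supp}G$, we have $f_n\asymp\omega_n^2A_n^{m/a}|D\tilde\xi_n|^2$. Since $m/a>1$ and $\underline A_n\ge c$, the Cauchy–Schwarz inequality gives
$$\underline A_n\,y_n^2\le C\mathcal F_n\qquad\text{on }[0,t_*+1).\tag{4.13}$$
The equation for $\tilde\xi_n$ and two integrations by parts give
$$y_n'=-\omega_n\int A_n\operatorname{div}\tilde\xi_n\,\operatorname{div}\bigl(DG(\tilde\xi_n)^{\mathsf T}\nabla\zeta\bigr).$$
Put $\nu=\max(\frac12,1-\frac1a)<1$, and note that $2-m/a=1-1/a\le\nu$. Then
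$$|y_n'|\le C\omega_n\int_{B_1\cap\{\tilde\xi_n\in\operatorname{supp}G\}}A_n\bigl(|D\tilde\xi_n|+|D\tilde\xi_n|^2\bigr)\le C\bigl(\mathcal F_n\overline A_n^{\,\nu}\bigr)^{1/2}+\frac{C\mathcal F_n}{\omega_n}.\tag{4.14}$$

Fix $\epsilon\in(0,1)$; the constants below do not depend on it. Put $s_0=t_*-\epsilon$. For large $n$, let $s_n\le t_*+\epsilon$ be maximal such that $|y_n|\ge y_*$ on $[s_0,s_n]$. By (4.12) and (4.13),
$$\int_{s_0}^{s_n}\underline A_n\,dt\le C.\tag{4.15}$$
Apply (4.10) with $t'=(t+s_n)/2$, and then use Hölder's inequality and (4.15). This gives
$$\int_{s_0}^{s_n}\overline A_n^{\,\nu}\,dt\le C\int_{s_0}^{s_n}\underline A_n^{\nu}\,dt+C\int_{s_0}^{s_n}\frac{dt}{(s_n-t)^{\nu}}\le C\epsilon^{1-\nu}.$$
Integrating (4.14) and using (4.12), we get
$$|y_n(s_n)-y_n(s_0)|\le C\epsilon^{(1-\nu)/2}+C/\omega_n .$$

Choose $\epsilon$ so that the first term on the right is less than $y_*/2$. Since $|y_n(s_0)|\to2y_*$, we get $|y_n(s_n)|>y_*$ for large $n$. By maximality, $s_n=t_*+\epsilon$. Now (4.15) contradicts (4.11), by Fatou's lemma.

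Both cases are impossible. This proves Proposition 5 and completes the proof of Theorem 2. ∎

## References

[AB] D. G. Aronson and Ph. Bénilan, Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$, *C. R. Acad. Sci. Paris Sér. A–B* 288 (1979), A103–A105.

[AuB] G. Auchmuty and D. Bao, Harnack-type inequalities for evolution equations, *Proc. Amer. Math. Soc.* 122 (1994), 117–129.

[CGS] J. A. Carrillo, P. Gwiazda and J. Skrzeczkowski, A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations, arXiv:2603.25634.

[DF] E. DiBenedetto and A. Friedman, Hölder estimates for nonlinear degenerate parabolic systems, *J. Reine Angew. Math.* 357 (1985), 1–22. See also [V2, Chapter 7].

[E] M. Egert, On $p$-elliptic divergence form operators and holomorphic semigroups, arXiv:1812.09154.

[EHRT] A. F. M. ter Elst, R. Haller-Dintelmann, J. Rehberg and P. Tolksdorf, On the $L^p$-theory for second-order elliptic operators in divergence form with complex coefficients, arXiv:1903.06692.

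[HL] F. Huang and Z. Liu, Sharp Wasserstein contractivity exponents for the porous medium equation in several dimensions, arXiv:2611.37490.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[O] F. Otto, The geometry of dissipative evolution equations: the porous medium equation, *Comm. Partial Differential Equations* 26 (2001), 101–174.

[OW] F. Otto and M. Westdickenberg, Eulerian calculus for the contraction in the Wasserstein distance, *SIAM J. Math. Anal.* 37 (2005), 1227–1255.

[P] M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, *Nonlinear Anal.* 6 (1982), 175–187.

[V1] J. L. Vázquez, The porous medium equation. New contractivity results, in *Elliptic and Parabolic Problems*, Progr. Nonlinear Differential Equations Appl. 63, Birkhäuser, 2005, 433–451.

[V2] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
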